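# A short proof of the Kosiński–McCarthy theorem on extension sets in the tridisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kosiński and McCarthy's description of the relatively polynomially convex subsets of the tridisk that have the polynomial extension property. One application of the Oka–Weil theorem yields a geometric property of pairs of points, and the whole theorem follows from that property. For curves, the proof works in every polydisk and needs neither algebraicity nor polynomially convex projections.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle, and $\rho(z,w)=|z-w|/|1-\bar wz|$. For a nonempty set $V\subset\mathbb D^n$, $n\ge2$, let
$$K=\{z\in\mathbb C^n:\ |p(z)|\le \sup_V|p|\ \text{ for all polynomials }p\}\subset\overline{\mathbb D}^n$$
be its polynomial hull. We make two assumptions.

* **(C)** $K\cap\mathbb D^n=V$.
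* **(E)** For every polynomial $p$ there is a holomorphic function $P$ on $\mathbb D^n$ with $P|_V=p|_V$ and $\sup_{\mathbb D^n}|P|=\sup_V|p|$.

Condition (E) is the *polynomial extension property*. Condition (C) holds if $V$ is *relatively polynomially convex*, meaning that $\overline V$ is polynomially convex and $\overline V\cap\mathbb D^n=V$. It also holds if $V$ is the intersection of $\mathbb D^n$ with an algebraic set.

**Theorem.** *Let $V\subset\mathbb D^n$ satisfy (C) and (E). Then $V$ is an analytic subset of $\mathbb D^n$, and the following hold.*

**(a)** *If $\dim V=1$, then after a permutation of coordinates $V$ is the graph of a holomorphic map $\mathbb D\to\mathbb D^{n-1}$. In particular, $V$ is a holomorphic retract of $\mathbb D^n$.*

**(b)** *Suppose $n=3$ and $\dim V=2$. Then either, after a permutation of coordinates, $V$ is the graph of a holomorphic function $\mathbb D^2\to\mathbb D$, and so is a retract, or there are domains $U_1,U_2,U_3\subset\mathbb D^2$ and holomorphic functions $h_j:U_j\to\mathbb D$ such that*
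$$\begin{aligned}
V&=\{(z_1,z_2,h_3(z_1,z_2)):(z_1,z_2)\in U_3\}\\
&=\{(z_1,h_2(z_1,z_3),z_3):(z_1,z_3)\in U_2\}\\
&=\{(h_1(z_2,z_3),z_2,z_3):(z_2,z_3)\in U_1\}.
\end{aligned}$$

We do not assume that $V$ is connected or of pure dimension.

### Previous results

Agler and McCarthy [1] proved that relatively polynomially convex subsets of the bidisk with property (E) are retracts. The main theorem of Kosiński and McCarthy [4] concerns relatively polynomially convex subsets of the tridisk. It consists of (b), together with (a) under the extra hypothesis that $V$ is algebraic or has relatively polynomially convex projections to the coordinate bidisks. Maciaszek [8] adapted their method to prove (a) for algebraic curves in $\mathbb D^n$.

Kosiński and Zwonek [7] observed that in the results of [1] and [4] the extension property can be replaced by equality of the Carathéodory distances of $V$ and of the polydisk. Analytic sets with that property are called *Carathéodory sets*. Kosiński and McCarthy classified the algebraic Carathéodory sets in the tridisk [5], taking the theorem of [4] as input, and recently in every polydisk [6]. These classifications say more than (b) for algebraic sets, but do not cover other sets.

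### What is new

The main contribution is the proof. Its key step, Lemma 1, produces points of $V$ inside the polydisk. The corresponding step in [4] produces boundary points of $\overline V$, and the extra hypotheses on curves are used there to get back inside.

With Lemma 1, a single connectedness argument (Lemma 2) replaces the bidisk theorem, both one-dimensional arguments of [4], and the analysis of singular curves in [4] and [8]. The same lemma describes the slices of a surface, which leads to (b). We need no infinitesimal or multipoint extremal problems and no envelopes of holomorphy. As far as I know, statement (a) without the extra hypotheses is also new, even for $n=3$.

Several ideas are borrowed. Balanced disks come from [1]. Contradicting (E) by improving a Carathéodory extremal function on $V$ is Thomas's idea [9], and our way of improving it is the perturbation behind Kolmogorov's criterion in uniform approximation. Slicing a surface by the planes $z_2=\omega z_1$, and distinguishing two cases according to the tangent plane, come from [4]. A power series argument like that in Case 1 below appears in [5].

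### Standard facts

Besides the Schwarz lemma, Montel's theorem, and the identity and maximum principles, we use three textbook results.

**(F1)** (Oka–Weil; [3, Chapter III].) A function holomorphic near a compact polynomially convex set is a uniform limit of polynomials on that set.

**(F2)** ([2, §5].) The common zero set of any family of holomorphic functions on a domain is analytic. The irreducible components of an analytic set are the closures of the connected components of its regular part, and they are analytic sets of pure dimension.

**(F3)** (Branched coverings; [2, §3].) Let $U\subset\mathbb C^d$ and $U'\subset\mathbb C^m$ be domains, and let $Y\subset U\times U'$ be a nonempty analytic set of pure dimension $d$. If the projection $Y\to U$ is proper, then it is onto, its fibres are finite, and outside a proper analytic subset of $U$ they all have the same number of points, the *number of sheets*. If this number is $1$, then $Y$ is the graph of a holomorphic map $U\to U'$. If a point of $Y$ is isolated in its fibre, then the projection becomes proper on restriction to a suitable product neighbourhood of that point.

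## 2. The key lemma

Let $a\ne b$ be points of $\mathbb D^n$. Put $r_j=\rho(a_j,b_j)$, $r=\max_j r_j$, and
$$J(a,b)=\{j:\ r_j=r\}.$$
Choose automorphisms $\varphi_j$ of $\mathbb D$ with $\varphi_j(a_j)=0$ and $\varphi_j(b_j)=r_j$. Then $|\varphi_j(z_j)|=\rho(a_j,z_j)$, and $\varphi_j$ is unique when $j\in J(a,b)$. Define
$$L(a,b)=\{z\in\mathbb D^n:\ \varphi_i(z_i)=\varphi_j(z_j)\ \text{ for all } i,j\in J(a,b)\}.$$
This set contains $a$ and $b$.

If $J(a,b)$ has one element, then $L(a,b)=\mathbb D^n$. If it has $n$ elements, then $L(a,b)$ is a *balanced disk*, that is, a set
$$\Delta=\{(m_1(t),\dots,m_n(t)):t\in\mathbb D\},\qquad m_j\in\operatorname{Aut}\mathbb D .$$
Conversely, the uniqueness of the $\varphi_j$ shows that
$$L(a,b)=\Delta\quad\text{whenever } a\neq b \text{ lie on a balanced disk }\Delta. \tag{1}$$

**Definition.** An analytic set $W\subset\mathbb D^n$ is *tight* if, for all distinct $a,b\in W$, the point $b$ is not isolated in $W\cap L(a,b)$.

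Tightness is preserved by permuting the coordinates and by applying an automorphism of $\mathbb D$ to each coordinate.

**Lemma 1.** *If $V$ satisfies (C) and (E), then $V$ is analytic and tight.*

*Proof.* Let $x\in\mathbb D^n\setminus V$. By (C) there is a polynomial $p$ with $|p(x)|>\sup_V|p|$. If $P$ is as in (E), then $p-P$ vanishes on $V$ but not at $x$. So $V$ is analytic by (F2).

Now let $a\neq b$ be in $V$, write $J=J(a,b)$, and suppose that $b$ is isolated in $V\cap L(a,b)$. The functions $\varphi_j(z_j)$ are holomorphic near $\overline{\mathbb D}^n$, so they are uniform limits of polynomials there. Hence the compact set
$$X=\{z\in K:\ \varphi_i(z_i)=\varphi_j(z_j)\ \text{ for all } i,j\in J\}$$
is polynomially convex. By (C), $b$ is isolated in $X$. By (F1) there is a polynomial $q$ with $|q(b)|<\frac12$ and $|q-1|<\frac12$ on $X\setminus\{b\}$. Then $p=q-q(b)$ satisfies
$$p(b)=0,\qquad \operatorname{Re}p>0\ \text{ on } X\setminus\{b\}.$$
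For $\varepsilon>0$ set
$$h(z)=\frac1{|J|}\sum_{j\in J}\varphi_j(z_j),\qquad g=h\,e^{-\varepsilon p}.$$
Then $g(a)=0$ and $g(b)=r$.

We have $|h|\le1$ on $K$. If $z\in K$ and $|h(z)|=1$, then the numbers $\varphi_j(z_j)$, $j\in J$, are equal and unimodular. In that case $z\in X\setminus\{b\}$, so $\operatorname{Re}p(z)>0$. Thus $|h|<1$ on the compact set $K\cap\{\operatorname{Re}p\le0\}$, and for small $\varepsilon$ we have $|g|<1$ there too. On the rest of $K$ we have $|g|\le e^{-\varepsilon\operatorname{Re}p}<1$. Therefore $c:=\max_K|g|<1$.

The function $g$ is a uniform limit of polynomials on $\overline{\mathbb D}^n$. Applying (E) to these and using Montel's theorem, we get a holomorphic function $G$ on $\mathbb D^n$ with $G=g$ on $V$ and $|G|\le c$. The map
$$\psi:\mathbb D\to\mathbb D^n,\qquad \psi_j(t)=\varphi_j^{-1}(r_jt/r),$$
sends $0$ to $a$ and $r$ to $b$. So $G\circ\psi$ fixes both $0$ and $r$. The Schwarz lemma gives $r\le cr$, a contradiction. ∎

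From here on we use only tightness.

## 3. Curves

**Lemma 2.** *If a tight set $W\subset\mathbb D^n$ has a one-dimensional irreducible component, then after a permutation of coordinates $W$ is the graph of a holomorphic map $\mathbb D\to\mathbb D^{n-1}$.*

*Proof.* Let $C$ be such a component. By (F2), $C$ is the closure in $\mathbb D^n$ of a connected Riemann surface $M$ that is open in $W$. Fix any point $a\in W$.

We claim that $J(a,b)$ is a locally constant function of $b\in M\setminus\{a\}$. Indeed, for $i,j\in J(a,b)$, tightness says that $b$ is a non-isolated zero of $\varphi_i(z_i)-\varphi_j(z_j)$ on $M$. This function therefore vanishes identically on $M$. So the distances $\rho(a_j,z_j)$, $j\in J(a,b)$, coincide for $z\in M$. For $z$ near $b$ they exceed the remaining distances by continuity, which proves the claim.

Since $M\setminus\{a\}$ is connected, $J(a,\cdot)$ is constant on it. Choose an index $k$ in this constant set. By continuity,
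$$\rho(a_j,z_j)\le\rho(a_k,z_k)\qquad\text{for all } z\in C\text{ and all } j. \tag{2}$$
Hence $z_k:C\to\mathbb D$ is proper, and by (F3) it is onto. Take $z\in C$ with $z_k=a_k$. Then (2) forces $z=a$. Since $a\in W$ was arbitrary, $W=C$.

Now choose $a\in M$, with its index $k$. By (2), $dz_k$ does not vanish on the tangent line of $M$ at $a$. So $z_k$ is injective on a neighbourhood of $a$ in $M$. By (2) again, this neighbourhood contains every $z\in C$ with $z_k$ close enough to $a_k$. Thus $z_k:C\to\mathbb D$ has one sheet, and (F3) finishes the proof. ∎

Lemmas 1 and 2 prove part (a) of the theorem.

## 4. Surfaces

We now prove (b). By Lemma 1, $V\subset\mathbb D^3$ is a tight analytic set of dimension $2$. By tightness it has no isolated points, and by Lemma 2 it has no one-dimensional components. So it has pure dimension $2$.

To *centre* $V$ at a point $x\in V$ means to move $x$ to $0$ by applying an automorphism of $\mathbb D$ to each coordinate. This affects neither tightness nor the conclusion of (b).

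**Step 1: $V$ is smooth.** Centre $V$ at any of its points. Near $0$, choose a holomorphic function $F\not\equiv0$ that vanishes on $V$. By the maximum principle, $F$ does not vanish identically on a small torus $\delta\mathbb T^3$. After rotating the coordinates we may therefore assume that $F(t,t,t)\not\equiv0$.

Introduce local holomorphic coordinates $(s_1,s_2,t)$ at $0$ by
$$z=\Big(\frac{t+s_1}{1+s_1t},\ \frac{t+s_2}{1+s_2t},\ t\Big).$$
The origin is isolated in $V\cap\{s=0\}$. By (F3), near $0$ the set $V$ is a branched covering, with finite fibres, of a small bidisk $U$ about $0$ in the variable $s$.

For real $s$, the formula above parametrizes a balanced disk $\Delta_s$ as $t$ runs over $\mathbb D$. Suppose the fibre over such an $s$ contained two points $a\ne b$. Since the fibre is finite, $b$ would be isolated in $V\cap\Delta_s$, which by (1) contradicts tightness. So the fibres over $U\cap\mathbb R^2$ are single points. No proper analytic subset of $U$ contains $U\cap\mathbb R^2$, so there is only one sheet. By (F3), $V$ is smooth at $0$.

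**Step 2: slices.** Centre $V$ at any of its points. For $\omega\in\mathbb T$ let
$$W_\omega=\{(\zeta,t)\in\mathbb D^2:\ (\zeta,\omega\zeta,t)\in V\}.$$
This set contains $0$ and is locally the zero set of one holomorphic function of two variables. So it has no isolated points, which is the tightness condition for pairs with $|J(a,b)|=1$.

If $|J(a,b)|=2$, then $L(a,b)$ is a balanced disk in $\mathbb D^2$. The map $(\zeta,t)\mapsto(\zeta,\omega\zeta,t)$ carries it onto a balanced disk in $\mathbb D^3$, so the condition follows from (1) and the tightness of $V$. Thus $W_\omega$ is tight, and Lemma 2 gives:

> $W_\omega$ is either $\mathbb D^2$, or a graph $\{t=g(\zeta)\}$, or a graph $\{\zeta=g(t)\}$, where $g:\mathbb D\to\mathbb D$ is holomorphic.

In particular, $W_\omega$ is connected. The same holds for the slices defined by the other pairs of coordinates.

**Step 3: $V$ is connected.** Keep $0\in V$, and suppose that $S$ is a connected component of $V$ not containing $0$. A point of $V$ with $|z_i|=|z_j|$ for some $i\ne j$ lies in a slice, so by Step 2 it is not in $S$. Since $S$ is connected, one coordinate, say $z_3$, has the largest modulus throughout $S$.

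As $S$ is closed in $\mathbb D^3$, the function $|z_3|=\max_j|z_j|$ attains a positive minimum on $S$. By the maximum principle for $1/z_3$, the coordinate $z_3$ is constant on $S$. Then $S$ is a compact two-dimensional complex submanifold of $\mathbb C^3$, which the maximum principle forbids.

**Step 4: the tangent plane.** Centre $V$ at any of its points, and let $\alpha_1z_1+\alpha_2z_2+\alpha_3z_3=0$ be the tangent plane at $0$. If $\alpha_3\ne0$, then near $0$ the surface $V$ is a graph $z_3=f(z_1,z_2)$.

*Claim. If $\alpha_3\neq0$, $\omega\in\mathbb T$ and $|\alpha_1+\omega\alpha_2|\le|\alpha_3|$, then $W_\omega=\{t=g_\omega(\zeta)\}$ for a holomorphic function $g_\omega:\mathbb D\to\mathbb D$.*

Near $0$, the slice $W_\omega$ is the curve $t=f(\zeta,\omega\zeta)$, whose slope at $0$ has modulus at most $1$. So $W_\omega\neq\mathbb D^2$. If $W_\omega=\{\zeta=g(t)\}$, then $g(0)=0$ and $g(f(\zeta,\omega\zeta))=\zeta$ near $0$, so $|g'(0)|\ge1$. By the Schwarz lemma $g$ is a rotation, and we take $g_\omega=g^{-1}$. By Step 2, this proves the claim.

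There are now two cases.

*Case 1: for some centring of $V$, one of the $|\alpha_j|$ is at least the sum of the other two.* Permute the coordinates so that $|\alpha_1|+|\alpha_2|\le|\alpha_3|$. Then the claim applies to every $\omega\in\mathbb T$. Expand $f=\sum_\nu P_\nu$ near $0$, with $P_\nu$ a homogeneous polynomial of degree $\nu$. Then
$$g_\omega(\zeta)=\sum_\nu P_\nu(1,\omega)\zeta^\nu ,$$
so $|P_\nu(1,\omega)|\le1$ by Cauchy's estimates. By homogeneity and the maximum principle, $|P_\nu|\le R^\nu$ on $R\overline{\mathbb D}^2$ for $0<R<1$. The series therefore extends $f$ holomorphically to $\mathbb D^2$.

Since $f(\zeta,\omega\zeta)=g_\omega(\zeta)$, we have $|f|<1$ on every torus $R\mathbb T^2$ with $R<1$, and hence on $\mathbb D^2$. By the identity principle, the graph of $f$ lies in $V$. It is closed in $V$, and it is open in $V$ because both are two-dimensional manifolds. By Step 3 it equals $V$. So $z\mapsto(z_1,z_2,f(z_1,z_2))$ retracts $\mathbb D^3$ onto $V$.

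*Case 2: for every centring of $V$, each $|\alpha_j|$ is less than the sum of the other two.* Centre $V$ at any point $x$, and choose $\omega\in\mathbb T$ with
$$|\alpha_1+\omega\alpha_2|=\big||\alpha_1|-|\alpha_2|\big|<|\alpha_3|.$$
Then $\alpha_3\ne0$, and by the claim $0$ is the only point of $V$ on the line $z_1=z_2=0$. In the original coordinates, this says that the projection $\pi:V\to\mathbb D^2$, $\pi(z)=(z_1,z_2)$, is locally biholomorphic at $x$ and that $\pi^{-1}(\pi(x))=\{x\}$.

Since $x$ was arbitrary, $\pi$ maps $V$ biholomorphically onto an open set $U_3\subset\mathbb D^2$, which is connected by Step 3. Let $h_3$ be the third component of $\pi^{-1}$. The hypothesis of this case is symmetric in the coordinates, so the same argument gives $(U_1,h_1)$ and $(U_2,h_2)$. This completes the proof of the theorem. ∎

## 5. Remarks

1. A nonempty zero-dimensional tight set is a single point. So for $n=2$, Lemmas 1 and 2 also prove the theorem of Agler and McCarthy [1].

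2. Once $V$ is known to be analytic, (E) is used only to exclude a holomorphic function $g$ with $\sup_V|g|<1$, $g(a)=0$ and $g(b)=\max_j\rho(a_j,b_j)$. No such function exists on a Carathéodory set. Hence (a) and (b) hold, with the same proof, for all Carathéodory sets satisfying (C).
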